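\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheoremstyle{scit}{4mm}{3mm}{\itshape}{}{\scshape}{:}{.8em}{}
\newtheoremstyle{scrm}{4mm}{3mm}{}{}{\scshape}{:}{.8em}{}
\theoremstyle{scit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{scrm}
\newtheorem{remark}{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textsc{Step #1:}}\ \ }
\newcommand{\hyp}[1]{\par\medskip\noindent\textbf{(#1)}\ \ }

\newcommand{\pt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\bu}{\overline u}
\newcommand{\br}{\overline\rho}
\newcommand{\bmu}{\overline\mu}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
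\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the optimality conditions\\[2mm]
for a nonstandard nonlocal phase field system}

\vspace{7mm}
{\small {\bf Key words:} Optimal control, nonlocal phase field system,
comparison principle,\\ adjoint system, first-order necessary conditions.\\[2mm]
{\bf AMS (MOS) Subject Classification:} 49K20, 35K55, 35B51.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Colli, Gilardi and Sprekels proved the existence of optimal controls and
first-order necessary conditions for a nonlocal phase field system of viscous
Cahn--Hilliard type with a singular potential. We give a short proof of these
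results, including the well-posedness of the state and adjoint systems, that
uses only textbook facts. A pointwise inequality for the order parameter
provides an explicit supersolution for the chemical potential. Both systems are
then solved by the contraction principle, and the variational inequality follows
from an $L^2$ stability estimate. No regularized problems occur, and no
differentiability of the control-to-state mapping is needed. The convexity and
concavity hypotheses of the original theorem are not used.
\end{abstract}

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb R^3$ with smooth boundary $\Gamma$ and
a time $T>0$. We write $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$, and
$\dn$ for the outward normal derivative. Our subject is the following problem
from \cite{CGS}.

\hyp{CP} Minimize
\begin{equation}\label{cost}
J(u,\rho,\mu)=\frac{\beta_1}2\int_Q|\rho-\rho_Q|^2
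+\frac{\beta_2}2\int_Q|\mu-\mu_Q|^2+\frac{\beta_3}2\int_Q|u|^2,
\end{equation}
where $(\rho,\mu)$ solves the state system
\begin{gather}
(1+2g(\rho))\,\mu_t+\mu\,g'(\rho)\,\rho_t-\Delta\mu=u\quad\text{a.e. in }Q,\label{ss1}\\
\rho_t+B[\rho]+F'(\rho)=\mu\,g'(\rho)\quad\text{a.e. in }Q,\label{ss2}\\
\dn\mu=0\ \text{ a.e. on }\Sigma,\qquad
\rho(0)=\rho_0,\quad\mu(0)=\mu_0\ \text{ a.e. in }\Omega,\label{ss3}
\end{gather}
and the control $u$ ranges over
\begin{equation}\label{uad}
\uad:=\bigl\{u\in H^1(0,T;L^2(\Omega)):\ 0\le u\le u_{\max}\text{ a.e.},\
\|u\|_{H^1(0,T;L^2(\Omega))}\le R\bigr\}.
\end{equation}

The unknowns are an order parameter $\rho\in(0,1)$ and a chemical potential
$\mu\ge0$. The derivative of the potential $F$ blows up at $0$ and $1$, and $B$
is a nonlocal operator, such as the convolution in space with the Newtonian kernel.

The local model, with $-\Delta\rho$ in place of $B[\rho]$, goes back to
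Podio-Guidugli \cite{PG}; see \cite{CGPS} for its analysis and
\cite{CGPSco,CGSbc} for its optimal control. The nonlocal system with $u=0$ was
solved in \cite{CGSTik} by Yosida approximation and Tikhonov's fixed point
theorem. For {\bf (CP)}, the main results of Colli, Gilardi and Sprekels
\cite[Thms.~4.1, 4.2, Cor.~4.3]{CGS} say that an optimal control exists, that the
adjoint system has a unique strong solution, and that every optimal control
satisfies a variational inequality. These results were later used in
\cite{CGSobs} to treat the double obstacle potential.

The proof in \cite{CGS} takes the existence and boundedness of the state from an
adaptation of \cite{CGSTik}, and further regularity from \cite{CGSreg}. The bound
on $\mu$ in this series of papers comes from an iteration of De Giorgi type
(cf.~\cite[Thm.~2.3]{CGPS}). The proof continues with stability estimates in
strong norms, solves the linearized system through two nested approximations,
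differentiates the control-to-state mapping, and solves the adjoint system by
vanishing viscosity.

We prove the same three results, together with the well-posedness of the state
system, without using any result from these papers. Two observations shorten the
argument. The first is that, if $0\le\mu\le M(t)$ with $M$ nondecreasing, then the
ordinary differential equation \eqref{ss2} forces
\begin{equation}\label{idea}
g'(\rho)\,\rho_t\ \ge\ -C-C\,(M-\mu),
\end{equation}
with $C$ \emph{independent of $M$}. So the singular coefficient in \eqref{ss1} is
bounded from below wherever $\mu$ touches $M$, and an exponentially growing
function of $t$ is a supersolution. The second is that, with $a:=1+2g$, equation
\eqref{ss1} reads
\begin{equation}\label{cons}
\pt\bigl(a(\rho)\mu\bigr)-\Delta\mu=u+\mu\,g'(\rho)\,\rho_t ,
\end{equation}
and that this form can be kept throughout the control analysis. Its weak
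formulation is nonlinear only in the bounded quantities $\rho,\mu,\rho_t$. It also
leads to a change of adjoint variable after which all coefficients of the adjoint
system are bounded.

Several ingredients are known. The form \eqref{cons}, and the $L^2$ estimate
obtained by integrating it in time, are due to Colli, Gilardi, Krej\v c\'\i\ and
Sprekels \cite{CGKS1,CGKS2}. The splitting $\mu\mapsto\rho\mapsto\mu$ and the
Picard iteration for $\rho$ appear in \cite{CGSTik}. The use we make of
\eqref{idea} is in the spirit of invariant regions \cite{CCS}, and adding a large
multiple of the unknown to both sides of an equation is a device from monotone
iteration \cite{Sat}. That Lipschitz dependence of the state can suffice to
differentiate a cost functional is also a familiar principle; see, e.g.,
\cite{IKP}. We know of no earlier use of \eqref{idea} for this model.

Section~2 contains the assumptions and the analysis of the state system.
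Section~3 identifies the weak limits of difference quotients of states. The main
results are stated and proved in Section~4, with the same numbers as in \cite{CGS}.

We close this section with notation and standard tools. We set $H:=L^2(\Omega)$,
$V:=H^1(\Omega)$, $W:=\{w\in H^2(\Omega):\dn w=0\text{ on }\Gamma\}$, and
\[
\cZ:=H^1(0,T;H)\cap L^2(0,T;W),\qquad Q_t:=\Omega\times(0,t),\qquad
Q^t:=\Omega\times(t,T).
\]
The norm of $L^2(E)$ is written $\|\cdot\|_E$ for $E=Q,Q_t,Q^t$, and
$r^\pm:=\max\{\pm r,0\}$. The letter $c$ denotes constants that may change from
line to line. Recall that $W\subset L^\infty(\Omega)$ and that
$\|w\|_H+\|\Delta w\|_H$ is an equivalent norm on $W$. The space $\cZ$ embeds
continuously into $C^0([0,T];V)$ and compactly into $L^2(Q)$, and
$z\mapsto(z_t-\Delta z,z(0))$ is an isomorphism from $\cZ$ onto $L^2(Q)\times V$.
For $(1*v)(t):=\int_0^tv(s)\,ds$, the Schwarz inequality gives
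\begin{equation}\label{conv}
\|1*v\|_{Q_t}^2\le T\int_0^t\|v\|_{Q_s}^2\,ds .
\end{equation}
Two further facts will be used repeatedly.

\hyp{F1} Let $\Lambda$ map a nonempty closed subset of $L^2(Q)$ into itself, with
\[
\|\Lambda v-\Lambda w\|_{Q_t}^2\le c\int_0^t\|v-w\|_{Q_s}^2\,ds
\quad\text{for all $v,w$ and $t$.}
\]
Then $\Lambda$ has exactly one fixed point, and its iterates converge to it.
Indeed, $\Lambda^n$ has Lipschitz constant at most $((cT)^n/n!)^{1/2}$. By time
reversal, the same holds with $Q^t$, $Q^s$, $\int_t^T$ in place of $Q_t$, $Q_s$,
$\int_0^t$.

\hyp{F2} If $b_n$ is bounded in $L^\infty(Q)$, $b_n\to b$ a.e., and
$v_n\rightharpoonup v$ in $L^2(Q)$, then $b_nv_n\rightharpoonup bv$ in $L^2(Q)$.
Indeed, $b_nw\to bw$ strongly for each $w\in L^2(Q)$, by dominated convergence.

\section{Assumptions and results for the state system}

The following hypotheses are in force in the rest of the paper.

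\hyp{A1} $F\in C^2(0,1)$, $\ \lim_{r\searrow0}F'(r)=-\infty$, and
$\lim_{r\nearrow1}F'(r)=+\infty$.

\hyp{A2} $\rho_0\in L^\infty(\Omega)$ with $0<\essinf\rho_0\le\esssup\rho_0<1$, and
$\mu_0\in W$ with $\mu_0\ge0$.

\hyp{A3} $g\in C^2[0,1]$ and $g\ge0$. Thus $a=1+2g\ge1$.

\hyp{A4} $B:L^2(Q)\to L^2(Q)$ is Fr\'echet differentiable, maps $H^1(0,T;H)$ into
itself, and there is a constant $C_B>0$ such that
\begin{alignat}{2}
\|DB[v](w)\|_{Q_t}&\le C_B\|w\|_{Q_t}&\quad&\text{for all }v,w\in L^2(Q),\ t\in(0,T],\label{B1}\\
\|B[v]\|_{L^\infty(Q)}&\le C_B&&\text{whenever }0\le v\le1\text{ a.e. in }Q.\label{B2}
\end{alignat}

\hyp{A5} $\beta_1,\beta_2,\beta_3\ge0$, $R>0$, $\ \rho_Q,\mu_Q\in L^2(Q)$, and
$0\le u_{\max}\in L^\infty(Q)$.

\begin{remark}
Each hypothesis follows from the one with the same label in \cite{CGS}; for
{\bf (A4)}, only parts (ii), (v) and (vi) there are needed. By the mean value
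inequality, \eqref{B1} implies
\begin{equation}\label{Blip}
\|B[v]-B[w]\|_{Q_t}\le C_B\|v-w\|_{Q_t}.
\end{equation}
Moreover, the adjoint of $DB[v]$ in $L^2(Q)$ satisfies
\begin{equation}\label{Badj}
\|DB[v]^*(q)\|_{Q^t}\le C_B\|q\|_{Q^t}.
\end{equation}
To see this, let $w$ equal $DB[v]^*(q)$ on $Q^t$ and $0$ on $Q_t$. Then $DB[v](w)$
vanishes on $Q_t$ by \eqref{B1}, so that
$\|w\|_Q^2=\int_{Q^t}q\,DB[v](w)\le C_B\|q\|_{Q^t}\|w\|_Q$.
\end{remark}

The only parabolic equation that we have to solve is the following one.

\begin{lemma}\label{linear}
Let $\alpha,b\in L^\infty(Q)$ with $\alpha\ge1$. For all $f\in L^2(Q)$ and
$z_0\in V$, there is a unique $z\in\cZ$ with $\alpha z_t+bz-\Delta z=f$ and
$z(0)=z_0$. It satisfies
\begin{equation}\label{linest}
\|z\|_{H^1(0,t;H)\cap L^2(0,t;W)}\le c\,\bigl(\|z_0\|_V+\|f\|_{Q_t}\bigr)
\quad\text{for all }t\in(0,T],
\end{equation}
where $c$ depends only on $\Omega$, $T$, and upper bounds for $\alpha$ and $|b|$.
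\end{lemma}

\begin{proof}
Let $z\in\cZ$ be a solution. Add $z$ to both sides and test by $z_t$. Young's
inequality gives
\[
\|z_t\|_{Q_t}^2+\|z(t)\|_V^2\le\|z_0\|_V^2+\|f+(1-b)z\|_{Q_t}^2 .
\]
Gronwall's lemma bounds $z$ and $z_t$, and the equation then bounds $\Delta z$.
This proves \eqref{linest}, and hence uniqueness. The estimate holds uniformly for
the coefficients $(1-s+s\alpha,\,sb)$, $0\le s\le1$, and $s=0$ gives the heat
equation. Existence follows by the method of continuity \cite[Thm.~5.2]{GT}: if
the operators on a segment of bounded linear maps between Banach spaces are
uniformly bounded below, and one endpoint is onto, then so is the other.
\end{proof}

Given $u\in\uad$, $m\in L^\infty(Q)$, and a number $\ell\ge0$, consider the
decoupled system
\begin{alignat}{2}
\rho_t+B[\rho]+F'(\rho)&=m\,g'(\rho),&\qquad\rho(0)&=\rho_0,\label{aux1}\\
a(\rho)\,\mu_t+\bigl(g'(\rho)\rho_t+\ell\bigr)\mu-\Delta\mu&=u+\ell m,&\mu(0)&=\mu_0.\label{aux2}
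\end{alignat}
For $m=\mu$ this is the state system. A \emph{solution} to either system is
understood to satisfy $\rho\in H^1(0,T;H)$ and $\mu\in\cZ\cap L^\infty(Q)$, with
$\rho$ taking its values in a compact subinterval of $(0,1)$. Then $\rho_t$ is
bounded, by \eqref{aux1} and \eqref{B2}. The next lemma uses the technique of
\cite{CGKS1,CGKS2}.

\begin{lemma}\label{differences}
For $i=1,2$, let $(\rho_i,\mu_i)$ solve \eqref{aux1}--\eqref{aux2} with data
$(u_i,m_i)$. Put $\rho:=\rho_1-\rho_2$, and define $\mu,u,m$ likewise. Then, for all
$t\in(0,T]$,
\begin{equation}\label{diff}
\|\rho\|_{H^1(0,t;H)}\le c\,\|m\|_{Q_t},\qquad
\|\mu\|_{Q_t}^2\le c\int_0^t\bigl(\|m\|_{Q_s}^2+\|u\|_{Q_s}^2\bigr)\,ds .
\end{equation}
The constant depends only on the data of {\bf (CP)}, on $\ell$, on a bound for
$|m_i|$ and $|\mu_i|$, and on a compact subinterval of $(0,1)$ containing the
values of the $\rho_i$.
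\end{lemma}

\begin{proof}
By \eqref{aux1} and \eqref{Blip}, we have
$\|\rho_t\|_{Q_t}\le c\,(\|\rho\|_{Q_t}+\|m\|_{Q_t})$. Since $\rho=1*\rho_t$, the
first estimate follows from \eqref{conv} and Gronwall's lemma.

Next, write \eqref{aux2} in the form \eqref{cons}, integrate in time, and subtract.
This gives $a(\rho_1)\mu-\Delta(1*\mu)=\varphi$, where
\[
\varphi:=1*\bigl(u+\ell(m-\mu)+\mu_1g'(\rho_1)\pt\rho_1-\mu_2g'(\rho_2)\pt\rho_2\bigr)
-\bigl(a(\rho_1)-a(\rho_2)\bigr)\mu_2 .
\]
We test by $\mu$. As $a\ge1$ and
$-\int_{Q_t}\mu\,\Delta(1*\mu)=\frac12\|\nabla(1*\mu)(t)\|_H^2\ge0$, we obtain
$\|\mu\|_{Q_t}\le\|\varphi\|_{Q_t}$. Since $|\rho|\le1*|\rho_t|$, we also have
\[
|\varphi|\le c\,\bigl(1*(|u|+|m|+|\mu|+|\rho|+|\rho_t|)\bigr).
\]
Now \eqref{conv}, the first estimate, and Gronwall's lemma give the second estimate.
\end{proof}

We come to the main point. Put $G:=\max_{[0,1]}|g'|$. By {\bf (A1)} and
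{\bf (A2)}, we can fix $K\ge C_B$ such that
\begin{equation}\label{defK}
F'\le K\ \text{ on }(0,\esssup\rho_0],\qquad F'\ge-K\ \text{ on }[\essinf\rho_0,1).
\end{equation}
We define
\begin{equation}\label{defM}
M(t):=\bigl(\|\mu_0\|_{L^\infty(\Omega)}+t\,\|u_{\max}\|_{L^\infty(Q)}\bigr)e^{2KGt},
\qquad\mu^*:=M(T),
\end{equation}
and $\cM:=\{m\in L^2(Q):0\le m\le M\text{ a.e. in }Q\}$. Finally, we choose
$\rho_*\in(0,\essinf\rho_0)$ and $\rho^*\in(\esssup\rho_0,1)$ with
\begin{equation}\label{defrho}
|F'(\rho_*)|>K+G\mu^*,\qquad|F'(\rho^*)|>K+G\mu^*.
\end{equation}

\begin{lemma}\label{ode}
For each $m\in\cM$, problem \eqref{aux1} has a unique solution
$\rho\in H^1(0,T;H)$ with values in $[\rho_*,\rho^*]$. Almost everywhere in $Q$,
it satisfies $|\rho_t|\le2(K+G\mu^*)$ and
\begin{equation}\label{key}
g'(\rho)\,\rho_t\ \ge\ -2KG-G^2(M-m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the projection of $\mathbb R$ onto $[\rho_*,\rho^*]$. By \eqref{conv}
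and \eqref{Blip}, {\bf (F1)} applies on $L^2(Q)$ to the map
\begin{equation}\label{picard}
v\mapsto\rho_0+1*\bigl(m\,g'(\tau v)-F'(\tau v)-B[\tau v]\bigr).
\end{equation}
Let $\rho$ be its fixed point. Every solution with values in $[\rho_*,\rho^*]$ is a
fixed point, which settles uniqueness. We claim that
\begin{equation}\label{barrier}
-K-M\,g'(\tau\rho)^-\ \le\ F'(\tau\rho)\ \le\ K+M\,g'(\tau\rho)^+\quad\text{a.e. in }Q.
\end{equation}

For almost every $x$, the function $y:=\rho(x,\cdot)$ is Lipschitz continuous and
starts in $[\essinf\rho_0,\esssup\rho_0]$. Fix $t\in(0,T]$. Since $M$ is
nondecreasing and $|B[\tau\rho]|\le K$,
\[
y'\le\psi(y)\ \text{ a.e. in }(0,t),\quad\text{where }\
\psi(r):=K+M(t)\,g'(\tau r)^+-F'(\tau r).
\]
The upper bound in \eqref{barrier} says that $\psi(y(t))\ge0$. If $y(t)\le y(0)$,
this follows from \eqref{defK}. Otherwise, let $s\in(0,t]$ be the first time at
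which $y$ takes the value $y(t)$, so that $y<y(s)$ on $[0,s)$. If $\psi(y(s))$ were
negative, then by continuity $y$ would decrease on an interval to the left of $s$,
which is impossible. The lower bound is symmetric: use \eqref{defK} if
$y(t)\ge y(0)$, and otherwise the inequality
$y'\ge-K-M(t)\,g'(\tau y)^--F'(\tau y)$.

By \eqref{barrier} we have $|F'(\tau\rho)|\le K+G\mu^*$. In view of \eqref{defrho},
$\tau\rho$ takes neither of the values $\rho_*,\rho^*$. Hence $\tau\rho=\rho$, so
$\rho$ solves \eqref{aux1}, and the bound on $|\rho_t|$ follows. Finally, multiply
the upper inequality in \eqref{barrier} by $g'(\rho)$ where $g'(\rho)\ge0$, and the
lower one where $g'(\rho)<0$. In both cases,
$g'(\rho)F'(\rho)\le KG+M\,g'(\rho)^2$. Therefore
\[
g'(\rho)\rho_t=m\,g'(\rho)^2-g'(\rho)F'(\rho)-g'(\rho)B[\rho]
\ge-2KG-(M-m)\,g'(\rho)^2 ,
\]
which implies \eqref{key}.
\end{proof}

\begin{theorem}\label{state}
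Under {\bf (A1)}--{\bf (A5)}, each $u\in\uad$ determines a unique solution
$(\rho,\mu)=:\cS(u)$ of \eqref{ss1}--\eqref{ss3}. With a constant $c$ that depends
only on the data,
\begin{equation}\label{bounds}
\rho_*\le\rho\le\rho^*,\quad0\le\mu\le M\le\mu^*\quad\text{a.e. in }Q,\qquad
\|\rho_t\|_{L^\infty(Q)}+\|\mu\|_{\cZ}\le c .
\end{equation}
Moreover, any two states $(\rho_i,\mu_i)=\cS(u_i)$ satisfy
\begin{equation}\label{stab}
\|\rho_1-\rho_2\|_{H^1(0,T;H)}\le c\,\|\mu_1-\mu_2\|_Q,\qquad
\|\mu_1-\mu_2\|_Q\le c\,\|u_1-u_2\|_Q .
\end{equation}
\end{theorem}

\begin{proof}
Take $\ell:=G^2\mu^*$. For $m\in\cM$, let $\rho$ be given by Lemma~\ref{ode}, and
let $\Lambda m:=\mu$ be the solution of \eqref{aux2} given by Lemma~\ref{linear}.
Then $\|\mu\|_\cZ\le c$, uniformly in $m$ and $u$.

\step1 We show that $\mu\in\cM$. Put
$\cP z:=a(\rho)z_t+(g'(\rho)\rho_t+\ell)z-\Delta z$. By \eqref{defM} we have
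$a(\rho)M'\ge M'\ge2KGM+u$, and also $G^2M\le\ell$. Thus \eqref{key} yields
\[
\cP M\ \ge\ u-G^2M(M-m)+\ell M\ \ge\ u+\ell m\ =\ \cP\mu\ \ge\ 0 .
\]
So both $z=\mu-M$ and $z=-\mu$ satisfy $\cP z\le0$ and $z(0)\le0$. We test by $z^+$
and use $\pt a(\rho)=2g'(\rho)\rho_t$ to find
\[
\frac12\int_\Omega a(\rho(t))\,|z^+(t)|^2+\|\nabla z^+\|_{Q_t}^2+\ell\,\|z^+\|_{Q_t}^2\le0 .
\]
Hence $z\le0$ in both cases, that is, $0\le\mu\le M$.

\step2 By Step~1 and Lemma~\ref{differences}, {\bf (F1)} applies to
$\Lambda:\cM\to\cM$. The fixed point gives a solution of the state system that
satisfies \eqref{bounds}. For any two solutions, Lemma~\ref{differences} with
$m_i=\mu_i$ and Gronwall's lemma give \eqref{stab}, with a constant depending on
their bounds. This proves uniqueness. Every solution therefore satisfies
\eqref{bounds}, and so the constant in \eqref{stab} is uniform.
\end{proof}

The last result of this section is needed only to obtain the full time regularity
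of the adjoint variable $q$ in Theorem~\ref{adjoint}. Regularity of this kind was
derived in \cite{CGSreg}; we give a direct argument.

\begin{lemma}\label{reg}
Every state $(\rho,\mu)=\cS(u)$ satisfies $\mu_t\in L^\infty(0,T;H)\cap L^2(0,T;V)$.
\end{lemma}

\begin{proof}
The space $H^1(0,T;H)\cap L^\infty(Q)$ is an algebra. It contains $\mu$,
$g'(\rho)$, $F'(\rho)$ and $B[\rho]$, hence $\rho_t$ by \eqref{ss2}, and hence
$f:=u-\mu g'(\rho)\rho_t$. With $\alpha:=a(\rho)$, we have
$\alpha\mu_t-\Delta\mu=f$ and $\alpha_t\in L^\infty(Q)$. The equation remains true
for $t<0$ if we set $\mu:=\mu_0$, $\alpha:=a(\rho_0)$ and $f:=-\Delta\mu_0$ there.

For $\eps>0$, write $\delta_\eps v:=(v-v(\cdot-\eps))/\eps$. Then
$z:=\delta_\eps\mu\in\cZ$ satisfies $z(0)=0$ and
\[
\alpha z_t+\tfrac12\alpha_tz-\Delta z
=k:=\delta_\eps f-(\delta_\eps\alpha)\,\mu_t(\cdot-\eps)+\tfrac12\alpha_tz .
\]
The function $k$ is bounded in $L^1(0,T;H)$ independently of $\eps$, because
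$\|z\|_Q\le\|\mu_t\|_Q$, $\ |\delta_\eps\alpha|\le\|\alpha_t\|_{L^\infty(Q)}$, and
\[
\|\delta_\eps f\|_{L^1(0,T;H)}\le\|f(0)+\Delta\mu_0\|_H+\|f_t\|_{L^1(0,T;H)} .
\]
Testing by $z$ gives
$\frac12\|z(t)\|_H^2+\|\nabla z\|_{Q_t}^2\le c\,\|z\|_{L^\infty(0,T;H)}$ for all $t$.
Thus $z$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and we let $\eps\searrow0$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{CGS}, our states are those of that paper. A solution
in the sense of \cite{CGS} has bounded $\mu$ and $\rho_t$, hence bounded
$F'(\rho)$, so it is a solution in our sense. Conversely, the last proof also gives
$\rho\in H^2(0,T;H)$ and $\mu\in L^\infty(0,T;W)$. The one remaining property listed
in \cite{CGS} is $\rho\in H^1(0,T;V)$, which we never use. It follows from the
additional assumptions $\rho_0\in V$ and
$\|\nabla B[v]\|_{Q_t}\le C_B(1+\|v\|_{L^2(0,t;V)})$ made there. Indeed, the
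iterates $v_n$ of \eqref{picard}, with $m=\mu$ and $v_0=0$, then satisfy
$\|\nabla v_{n+1}\|_{Q_t}^2\le c+c\int_0^t\|\nabla v_n\|_{Q_s}^2\,ds$, so that
$\|\nabla v_n\|_{Q_t}^2\le ce^{ct}$ by induction. Hence $\rho\in L^2(0,T;V)$, and
\eqref{ss2} gives the same for $\rho_t$.
\end{remark}

\section{Difference quotients of the control-to-state mapping}

Fix $\bu\in\uad$ and let $(\br,\bmu):=\cS(\bu)$. We put
$\theta:=\bmu\,g'(\br)\in L^\infty(Q)$ and define, for $p\in\cZ$ and $q\in L^2(Q)$,
\begin{align}
\cA_1(p,q)&:=-a(\br)\,p_t-g'(\br)\,\br_t\,p-\Delta p-g'(\br)\,q,\label{A1}\\
\cA_2(p,q)&:=-2\theta\,p_t-\bmu\,g''(\br)\,\br_t\,p
+\bigl(F''(\br)-\bmu\,g''(\br)\bigr)q+DB[\br]^*(q).\label{A2}
\end{align}
All coefficients here are bounded, by \eqref{bounds}. Given $v\in\uad$ and
$0<\lambda\le1$, the control $u^\lambda:=\bu+\lambda(v-\bu)$ is admissible, and we set
\[
(\rho^\lambda,\mu^\lambda):=\cS(u^\lambda),\qquad
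\xi^\lambda:=(\rho^\lambda-\br)/\lambda,\qquad\eta^\lambda:=(\mu^\lambda-\bmu)/\lambda .
\]

\begin{theorem}\label{quotients}
Along some sequence $\lambda\searrow0$, we have $\xi^\lambda\rightharpoonup\xi$ in
$H^1(0,T;H)$ and $\eta^\lambda\rightharpoonup\eta$ in $L^2(Q)$. The limits satisfy
$\xi(0)=0$ and
\begin{equation}\label{dual}
\int_Q\bigl(\eta\,\cA_1(p,q)+\xi\,\cA_2(p,q)+\xi_t\,(q-\theta p)\bigr)=\int_Q(v-\bu)\,p
\end{equation}
for all $q\in L^2(Q)$ and all $p\in\cZ$ with $p(T)=0$.
\end{theorem}

\begin{proof}
By \eqref{stab}, the quotients are bounded in the stated spaces. We choose a
sequence along which they converge weakly and
$Y^\lambda:=(\rho^\lambda,\mu^\lambda,\rho^\lambda_t)$ converges a.e.\ to
$Y:=(\br,\bmu,\br_t)$. Since $\xi^\lambda(0)=0$, also $\xi(0)=0$.

By \eqref{bounds}, $Y$ and all $Y^\lambda$ take their values in a fixed box
$[\rho_*,\rho^*]\times[-c,c]^2$. For every $C^1$ function $\Psi$ on this box,
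{\bf (F2)} gives
\begin{equation}\label{chain}
\frac{\Psi(Y^\lambda)-\Psi(Y)}\lambda
=\int_0^1\nabla\Psi\bigl(Y+s(Y^\lambda-Y)\bigr)\,ds\cdot(\xi^\lambda,\eta^\lambda,\xi^\lambda_t)
\ \rightharpoonup\ \nabla\Psi(Y)\cdot(\xi,\eta,\xi_t)
\end{equation}
in $L^2(Q)$. Since $B$ is Fr\'echet differentiable, we also have
\begin{equation}\label{chainB}
(B[\rho^\lambda]-B[\br])/\lambda=DB[\br](\xi^\lambda)+o(1)\ \rightharpoonup\ DB[\br](\xi)
\quad\text{in }L^2(Q).
\end{equation}

Testing \eqref{cons} by $p$ and \eqref{ss2} by $q$ shows that every state
$(\rho,\mu)=\cS(u)$ satisfies
\begin{align*}
&-\int_Q\bigl(a(\rho)\mu\,p_t+\mu\,\Delta p+\mu g'(\rho)\rho_t\,p\bigr)
+\int_Q\bigl(\rho_t+B[\rho]+F'(\rho)-\mu g'(\rho)\bigr)q\\
&\qquad=\int_Qu\,p+\int_\Omega a(\rho_0)\mu_0\,p(0).
\end{align*}
Subtract the identities for $u^\lambda$ and $\bu$, and divide by $\lambda$. By
\eqref{chain}, the difference quotients of $a(\rho)\mu$, of $\mu g'(\rho)\rho_t$, and
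of $F'(\rho)-\mu g'(\rho)$ converge weakly to
\[
a(\br)\eta+2\theta\xi,\qquad
g'(\br)\br_t\,\eta+\bmu g''(\br)\br_t\,\xi+\theta\xi_t,\qquad
\bigl(F''(\br)-\bmu g''(\br)\bigr)\xi-g'(\br)\eta,
\]
respectively. Using \eqref{chainB} and collecting the terms with $\eta$, $\xi$ and
$\xi_t$, we obtain \eqref{dual}.
\end{proof}

\section{Optimal controls and first-order necessary conditions}

\begin{theorem}\label{existence}
Under {\bf (A1)}--{\bf (A5)}, there exists an optimal control $\bu\in\uad$ for
{\bf (CP)}.
\end{theorem}

\begin{proof}
The set $\uad$ contains $0$ and is bounded, closed and convex in $H^1(0,T;H)$. Take
a minimizing sequence $u_n$, with states $(\rho_n,\mu_n)$. By \eqref{bounds}, we may
assume that $u_n\rightharpoonup\bu\in\uad$ in $H^1(0,T;H)$, and that $\mu_n\to\bmu$
weakly in $\cZ$ and strongly in $L^2(Q)$. The first estimate in \eqref{stab} then
shows that $\rho_n$ converges strongly in $H^1(0,T;H)$ to some $\br$. For a
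subsequence, $(\rho_n,\mu_n)$ converges a.e., so the limit obeys \eqref{bounds}. By
{\bf (F2)} and \eqref{Blip}, each term of \eqref{ss1}--\eqref{ss2} passes to the
limit weakly in $L^2(Q)$, and the initial conditions are preserved. Hence
$(\br,\bmu)=\cS(\bu)$. As $J$ is weakly lower semicontinuous on $L^2(Q)^3$, the
control $\bu$ is optimal.
\end{proof}

The adjoint system of \cite{CGS} at $\bu\in\uad$, with $(\br,\bmu)=\cS(\bu)$, is
\begin{gather}
-(1+2g(\br))\,p_t-g'(\br)\,\br_t\,p-\Delta p-g'(\br)\,q=\beta_2(\bmu-\mu_Q)
\quad\text{in }Q,\label{as1}\\
\begin{split}
&-q_t+F''(\br)\,q-\bmu\,g''(\br)\,q+g'(\br)\,(\bmu_t\,p-\bmu\,p_t)+DB[\br]^*(q)\\
&\qquad=\beta_1(\br-\rho_Q)\quad\text{in }Q,
\end{split}\label{as2}\\
\dn p=0\ \text{ on }\Sigma,\qquad p(T)=q(T)=0\ \text{ in }\Omega.\label{as3}
\end{gather}

\begin{theorem}\label{adjoint}
Assume {\bf (A1)}--{\bf (A5)} and let $\bu\in\uad$. Then \eqref{as1}--\eqref{as3}
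has exactly one solution with
\[
p\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad q\in H^1(0,T;H).
\]
\end{theorem}

\begin{proof}
The space prescribed for $p$ is $\cZ$. We use the notation of Section~3.

\step1 We rewrite the system. By Lemma~\ref{reg},
$\theta_t=g'(\br)\bmu_t+\bmu g''(\br)\br_t$ belongs to $L^\infty(0,T;H)$. Since
$\cZ\subset L^2(0,T;L^\infty(\Omega))$, it follows that $\theta p\in H^1(0,T;H)$ for
every $p\in\cZ$. By the product rule, for $(p,q)\in\cZ\times H^1(0,T;H)$ the
equations \eqref{as1}--\eqref{as2} are the same as
\begin{equation}\label{asnew}
\cA_1(p,q)=\beta_2(\bmu-\mu_Q),\qquad
-(q-\theta p)_t+\cA_2(p,q)=\beta_1(\br-\rho_Q).
\end{equation}
For any $q\in L^2(Q)$, the first equation has a unique solution $p\in\cZ$ with
$p(T)=0$, by Lemma~\ref{linear} with time reversed. With this $p$, put
\[
(\Lambda q)(t):=(\theta p)(t)+\int_t^T\bigl(\beta_1(\br-\rho_Q)-\cA_2(p,q)\bigr)(s)\,ds .
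\]
Then $\Lambda q\in H^1(0,T;H)$ and $(\Lambda q)(T)=0$. Thus the solutions in the
stated class correspond exactly to the fixed points of $\Lambda$ in $L^2(Q)$.

\step2 Let $q:=q_1-q_2$, and let $p$ be the difference of the associated functions
$p_1,p_2$. Then $\cA_1(p,q)=0$ and $p(T)=0$. So \eqref{linest}, with time reversed,
and \eqref{Badj} give
\[
\|p\|_{Q^t}+\|p_t\|_{Q^t}+\|\cA_2(p,q)\|_{Q^t}\le c\,\|q\|_{Q^t}.
\]
Since
\[
(\Lambda q_1-\Lambda q_2)(t)=-\theta(t)\int_t^Tp_t(s)\,ds-\int_t^T\cA_2(p,q)(s)\,ds ,
\]
the backward form of \eqref{conv} yields
$\|\Lambda q_1-\Lambda q_2\|_{Q^t}^2\le c\int_t^T\|q\|_{Q^s}^2\,ds$. By {\bf (F1)},
$\Lambda$ has exactly one fixed point.
\end{proof}

\begin{corollary}\label{main}
Assume {\bf (A1)}--{\bf (A5)}. Let $\bu$ be an optimal control for {\bf (CP)}, and
let $(p,q)$ solve the associated system \eqref{as1}--\eqref{as3}. Then
\begin{equation}\label{vi}
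\int_Q(p+\beta_3\,\bu)\,(v-\bu)\ \ge\ 0\qquad\text{for all }v\in\uad .
\end{equation}
\end{corollary}

\begin{proof}
Fix $v\in\uad$. In the notation of Section~3, optimality gives
\begin{align*}
0\le\frac{J(u^\lambda,\rho^\lambda,\mu^\lambda)-J(\bu,\br,\bmu)}\lambda
&=\int_Q\bigl(\beta_1(\br-\rho_Q)\,\xi^\lambda+\beta_2(\bmu-\mu_Q)\,\eta^\lambda\bigr)\\
&\quad+\beta_3\int_Q\bu\,(v-\bu)+O(\lambda),
\end{align*}
because $J$ is quadratic and $\xi^\lambda,\eta^\lambda$ are bounded in $L^2(Q)$.
Along the sequence of Theorem~\ref{quotients}, the first integral on the right tends to
\[
\int_Q\bigl(\beta_1(\br-\rho_Q)\,\xi+\beta_2(\bmu-\mu_Q)\,\eta\bigr)
=\int_Q\bigl(\xi\,\cA_2(p,q)+\xi_t\,(q-\theta p)+\eta\,\cA_1(p,q)\bigr).
\]
Here we inserted \eqref{asnew} and integrated by parts in time, using $\xi(0)=0$
and $(q-\theta p)(T)=0$. By \eqref{dual}, the last integral equals
$\int_Q(v-\bu)\,p$, and \eqref{vi} follows.
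\end{proof}

\begin{remark}
If $\beta_3>0$, then \eqref{vi} says that $\bu$ is the projection of $-p/\beta_3$
onto $\uad$ in $L^2(Q)$.
\end{remark}

\begin{remark}
Theorems~\ref{existence} and \ref{adjoint} and Corollary~\ref{main} contain the
statements with the same numbers in \cite{CGS}. The auxiliary Theorems 2.2, 3.1 and
3.2 of that paper concern stability in stronger norms, strong solutions of the
linearized system, and directional differentiability of $\cS$. The present argument
bypasses them, and we have not reproved them.
\end{remark}

\end{document}
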